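# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR NONPARAMETRIC TESTS WITH PANEL COUNT DATA

Claude

*Autonomous unpublished manuscript*

Balakrishnan and Zhao (2009) proved that a weighted functional of the nonparametric maximum likelihood estimator of a mean function is asymptotically normal under panel count sampling, and built multi-sample tests on this result. We give a short, self-contained proof of their theorem. It integrates one supermartingale inequality over the level sets of the estimator, and uses no entropy bound, Donsker theorem or prior consistency result. It needs only a fourth moment of the counting process and gives an explicit order for the remainder. The null distributions of the test statistics follow from the same expansion. For these, we show that the published condition on random weights is insufficient, and we give a corrected one that covers the weights proposed for the tests.

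**1. Introduction.** In many studies of recurrent events, the counting process $N(t)$ of a subject is recorded only at a few visits. The resulting observations are called *panel count data*. When the subjects form $k\ge2$ groups, a basic question is whether the groups share one mean function $\Lambda_0(t)=EN(t)$.

Sun and Kalbfleisch (1995) estimated $\Lambda_0$ by isotonic regression, and Zhang (2006) based $k$-sample tests on that estimator. Wellner and Zhang (2000) studied the nonparametric maximum likelihood estimator (NPMLE), which has no closed form, and proved its consistency. Wellner and Zhang (2007) obtained the rate $n^{-1/3}$ in a regression model, assuming among other things that the last visit time has an atom at the end of the study. Balakrishnan and Zhao (2009), hereafter BZ, established the asymptotic normality of a functional of the NPMLE and derived two classes of tests from it. Later, Zhao and Zhang (2017) gave a general normality theorem for nonparametric $M$-estimators and applied it to spline estimators of $\Lambda_0$.

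The proof in BZ starts from the consistency theorem of Wellner and Zhang (2000) and an argument of Schick and Yu (2000). It then introduces a constrained estimator and obtains its rate from the entropy of monotone functions, a Bernstein-norm maximal inequality and a general rate theorem [van der Vaart and Wellner (1996)]. Finally, it verifies the Donsker property for three classes of functions. We replace all of this by one observation. At each fixed height, the level set of a monotone estimator is a half-line, and over half-lines a symmetrized empirical process is a random walk. Bounding this walk and integrating over the height gives both the rate of convergence and every remainder estimate. Besides the law of large numbers and the central limit theorem, the only limit theorem or maximal inequality that we quote is that of Ville (1939): a nonnegative supermartingale started at $1$ ever exceeds $x>0$ with probability at most $1/x$.

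Several ingredients have earlier sources. Perturbing the NPMLE by a function of itself is the device of Huang and Wellner (1995), Zhang (2006) and BZ, and our final linearization follows their outline. Decomposition into level sets is a familiar tool for VC-major classes [see Baraud (2016)]. Symmetrization with a quadratic offset is taken from Liang, Rakhlin and Sridharan (2015). Martingale proofs of cube-root bounds are known for isotonic regression [Zhang (2002), Chatterjee, Guntuboyina and Sen (2015)], but they use its min–max formula, which is not available here.

Section 2 states the normality theorem, which is Theorem 2.1 of BZ with a remainder bound added. Section 3 treats the test statistics. Section 4 gives three examples concerning the conditions, one of which shows that Theorem 3.1 of BZ needs a correction. Section 5 contains the proofs.

**2. The nonparametric maximum likelihood estimator.** Let $N$ be a counting process with $N(0)=0$ and continuous mean function $\Lambda_0$. This includes the nonhomogeneous Poisson process of BZ, but we make no use of the Poisson property. The number of visits $K\geq 1$ and the visit times $0=T_0<T_1<\cdots<T_K$ are independent of $N$. We observe independent copies $X_1,\dots,X_n$ of
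$$X=(K,T_1,\dots,T_K,N(T_1),\dots,N(T_K)).$$
Let $P$ be the law of $X$ and $P_n$ the empirical measure. When $P$ is applied to an expression containing an estimator, the estimator is held fixed. Sums over $j$ run from $1$ to $K$, and $\Delta_jv=v(T_j)-v(T_{j-1})$. Every function whose increments we take is understood to vanish at $0$.

The NPMLE $\hat\Lambda_n$ is a maximizer of
$$l_n(\Lambda)=nP_n\sum_j(\Delta_jN\log\Delta_j\Lambda-\Delta_j\Lambda),\qquad 0\log0=0,$$
among nondecreasing right-continuous step functions that vanish at $0$ and jump only at observed visit times. Define $\mu_1(\cdot)=P\sum_j1\{T_j\in\cdot\}$. We work under the conditions of BZ:

A. $K\le K_0$ and $T_1,\dots,T_K\in[\tau_0,\tau]$ almost surely, for constants $K_0$ and $0<\tau_0<\tau<\infty$.

B. $\Lambda_0$ is strictly increasing, with $\Lambda_0(\tau_0)>0$ and $\Lambda_0(\tau)\le M<\infty$.

C. $\min_j\Delta_j\Lambda_0\ge L_0$ almost surely, for a constant $L_0>0$.

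D. $Ee^{cN(\tau)}<\infty$ for some $c>0$.

E. $\mu_1$ gives positive mass to $\{\tau_0\}$ and to every nonempty open subinterval of $(\tau_0,\tau)$.

Condition D is used only through $EN(\tau)^4<\infty$.

All the statistics are built from
$$\Phi(v,G,\Lambda)=\sum_j\Delta_jv\Big(1-\frac{\Delta_jG}{\Delta_j\Lambda}\Big).\tag{2.1}$$
Summation by parts turns this into the form used by BZ,
$$\sum_{j=1}^{K-1}v(T_j)\Big\{\frac{\Delta_{j+1}G}{\Delta_{j+1}\Lambda}-\frac{\Delta_jG}{\Delta_j\Lambda}\Big\}+v(T_K)\Big\{1-\frac{\Delta_KG}{\Delta_K\Lambda}\Big\}.$$
For a weight function $W$, their functional, variance and variance estimator are therefore
$$f_\Lambda=\Phi(W\Lambda,\Lambda_0,\Lambda),\qquad\sigma_w^2=P\,\Phi(W\Lambda_0,N,\Lambda_0)^2,\qquad\hat\sigma_w^2=P_n\Phi(W\hat\Lambda_n,N,\hat\Lambda_n)^2.$$
Lemma 5 below shows that the random denominators are bounded away from zero with probability tending to one. We also put
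$$R_j=\frac{\Delta_jN}{\Delta_j\Lambda_0},\qquad s(v)=\sum_j(R_j-1)\Delta_jv,\qquad h=W\Lambda_0.$$
Given the visit times, $R_j$ has mean $1$. Hence $Ps(v)=0$ for bounded $v$, and $\sigma_w^2=Ps(h)^2$.

THEOREM 2.1. *Assume Conditions* A–E, *and let $W$ be bounded with $W\circ\Lambda_0^{-1}$ Lipschitz. Then*
$$Pf_{\hat\Lambda_n}=P_ns(h)+O_p(n^{-2/3}).\tag{2.2}$$
*In particular, $\sqrt n\,Pf_{\hat\Lambda_n}$ converges in distribution to a normal law with mean $0$ and variance $\sigma_w^2$. Moreover, $\hat\sigma_w^2\to\sigma_w^2$ in probability.*

**3. Multi-sample tests.** Let the subjects form $k$ groups of sizes $n_1,\dots,n_k$, with empirical measures $P_{n_l}$ and NPMLEs $\hat\Lambda_{n_l}$. As in BZ, the pooled data are treated under the null hypothesis as one random sample from $P$. For weight processes $W_n^{(l)}$, the statistics of BZ are
$$U_n^{(l)}=\sqrt n\,P_n\Phi(W_n^{(l)}\hat\Lambda_n,\hat\Lambda_{n_l},\hat\Lambda_n),\qquad 1\le l\le k,$$
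$$V_n^{(l)}=\sqrt n\,P_n\Phi(W_n^{(l)}\hat\Lambda_n,\hat\Lambda_{n_1},\hat\Lambda_n)-U_n^{(l)},\qquad 2\le l\le k.$$
Let $\mathbf U_n$ and $\mathbf V_n$ be the corresponding vectors, and let $\hat\sigma_l^2=P_n\Phi(W_n^{(l)}\hat\Lambda_n,N,\hat\Lambda_n)^2$. Given proportions $p_1,\dots,p_k$, define a $k\times k$ matrix $\mathbf\Gamma$ and a $(k-1)\times k$ matrix $\mathbf H$, the latter with rows $l=2,\dots,k$, by
$$\Gamma_{lr}=\sqrt{p_r}-\frac{1\{r=l\}}{\sqrt{p_l}},\qquad H_{lr}=\frac{1\{r=l\}}{\sqrt{p_l}}-\frac{1\{r=1\}}{\sqrt{p_1}}.$$
Replacing each $p_l$ by $n_l/n$ gives $\mathbf\Gamma_n$ and $\mathbf H_n$. For a function $u$, write
$$|u|_X^2=\sum_ju(T_j)^2,\qquad\|u\|^2=P|u|_X^2=\int u^2\,d\mu_1,\qquad\|u\|_n^2=P_n|u|_X^2.$$

THEOREM 3.1. *Assume the conditions of Theorem 2.1 and the null hypothesis. Let $n_l/n\to p_l\in(0,1)$, and let the $W_n^{(l)}$ be bounded by a constant. Consider the condition*
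$$\|W_n^{(l)}-W\|_n=o_p(n^{-1/6}),\qquad l=1,\dots,k.\tag{3.1}$$

(i) *Under* (3.1), *$\mathbf U_n$ is asymptotically normal with mean $\mathbf 0$ and covariance $\sigma_w^2\mathbf\Gamma\mathbf\Gamma'$.*

(ii) *Under* (3.1), *$\mathbf V_n$ is asymptotically normal with mean $\mathbf 0$ and covariance $\sigma_w^2\mathbf H\mathbf H'$.*

(iii) *If $\|W_n^{(l)}-W\|_n=o_p(1)$ for every $l$, then $\mathbf\Gamma_n\operatorname{diag}(\hat\sigma_l^2)\mathbf\Gamma_n'$ and $\mathbf H_n\operatorname{diag}(\hat\sigma_l^2)\mathbf H_n'$ are consistent for these two matrices.*

(iv) *Condition* (3.1) *follows from*
$$\|W_n^{(l)}-W\|=o_p(n^{-1/6}),\qquad l=1,\dots,k,\tag{3.2}$$
*provided that each $W_n^{(l)}$ either is independent of the sample or has total variation $o_p(n^{1/6})$ on $[\tau_0,\tau]$.*

REMARK 1. BZ state (i) and (ii) under (3.2) alone. That statement is false for general data-dependent weights (Example 1). Their bound for the term $U_{3n}^{(l)}$ is derived for a fixed weight and then applied to a random one. The case in which that step is justified, a weight independent of the sample, is included in (iv). Their hypothesis (3.6) for variance estimation implies $E\|W_n^{(l)}-W\|_n^2\to0$, so (iii) contains their result.

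REMARK 2. Let $Y_n(t)=P_n1\{T_K\ge t\}$, and define $Y_{n_l}$ similarly. The weights proposed by BZ are $1$, $Y_n$, $Y_{n_l}$, $Y_{n_l}/Y_n$ and $Y_{n_1}Y_{n_l}/Y_n$, together with the versions in which each $Y$ is replaced by $1-Y$ (we take $0/0=0$). All have total variation $O(\log n)$. Indeed, $Y_{n_l}/Y_n$ is $n/n_l$ times the fraction of the risk set belonging to group $l$, and removing one of $r$ subjects changes this fraction by at most $2/r$. The same argument applies to the complement of the risk set, and the other factors are bounded and monotone. For these weights, therefore, (3.2) suffices.

**4. Illustrative examples.** These examples explain the form of the statements and are not used in the proofs. In the first two, $N$ is a unit-rate Poisson process and $K=1$. The visit time $T_1$ equals $1$ with probability $1/2$ and is otherwise uniform on $(1,2)$. Conditions A–E hold with $[\tau_0,\tau]=[1,2]$.

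EXAMPLE 1. Take $W=1$, and let $W_n^{(l)}(t)$ equal $t$ at the observed visit times and $1$ elsewhere. Then $\|W_n^{(l)}-W\|=0$, so (3.2) holds. However, the statistics coincide with those for the fixed weight $t$. By Theorem 3.1, their limiting covariances carry the factor $ET_1^3$, whereas $W=1$ would give $ET_1<ET_1^3$.

EXAMPLE 2. With probability tending to one, the largest visit time belongs to a single subject. Then $\hat\Lambda_n(2)$ is at least that subject's count, since otherwise raising it would increase $l_n$. Hence $\liminf_n\Pr\{\hat\Lambda_n(2)\ge3\}>0$, although $\Lambda_0(2)=2$. So the uniform consistency on $[\tau_0,\tau]$ asserted in (6.6) of BZ can fail. Our proof needs only $\hat\Lambda_n(\tau)=O_p(1)$ at the right endpoint.

EXAMPLE 3. Continuity of $\Lambda_0$, which is implicit in the Poisson model of BZ, cannot be omitted. Let $\Lambda_0(t)=t+1\{t\ge2\}$ and $K=2$, with $T_1$ as above and $T_2$ independent and uniform on $(2,3)$. Conditions A–C and E hold. Almost surely, $\hat\Lambda_n$ is constant near $2$. Thus $\Delta_2\hat\Lambda_n=0$ on a set of positive $P$-measure, and $Pf_{\hat\Lambda_n}$ is undefined.

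**5. Proofs.** We abbreviate $\hat\Lambda=\hat\Lambda_n$ and $g=\hat\Lambda-\Lambda_0$. Let $\mathcal F$ be the set of nondecreasing real functions on $[0,\tau]$ that vanish at $0$. For a positive random sequence $\rho_n$, the symbol $O_p(\rho_n)$ denotes a term whose ratio to $\rho_n$ is bounded in probability. Fix $b\in(\tau_0,\tau)$ with
$$\Lambda_0(\tau)-\Lambda_0(b)\le L_0/2.\tag{5.1}$$
Condition C gives $T_{K-1}<b$ almost surely, and Condition E gives $P(T_K>b)>0$.

5.1. *Proof of Theorem 2.1.* We first record the optimality conditions. Since $l_n(\hat\Lambda)$ is finite, $\Delta_jN>0$ implies $\Delta_j\hat\Lambda>0$ for every subject in the sample. Reading ratios with $\Delta_jN=0$ as zero, we have the identity
$$\Phi(v,N,\hat\Lambda)=-s(v)+\sum_jR_j\frac{\Delta_jv}{\Delta_j\hat\Lambda}\,\Delta_jg.\tag{5.2}$$

LEMMA 1. *We have $P_n\Phi(g,N,\hat\Lambda)\le0$. Also, $P_n\Phi(\psi\circ\hat\Lambda,N,\hat\Lambda)=0$ for every real function $\psi$ with $\psi(0)=0$.*

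PROOF. The likelihood involves only the values at observed times, so $\hat\Lambda$ maximizes it over all of $\mathcal F$. If $\hat\Lambda+\varepsilon v\in\mathcal F$ for small $\varepsilon>0$, differentiation at $\varepsilon=0$ gives $P_n\Phi(v,N,\hat\Lambda)\ge0$. The direction $v=-g$ is admissible by convexity. Both directions $v=\pm\psi\circ\hat\Lambda$ are admissible because $\hat\Lambda$ takes finitely many values. □

LEMMA 2. *We have $\hat\Lambda(\tau)=O_p(1)$.*

PROOF. Lemma 1 with $\psi(y)=y$ gives $P_n\hat\Lambda(T_K)=P_nN(T_K)$. Hence $\hat\Lambda(b)P_n(T_K>b)\le P_nN(T_K)$, and so $\hat\Lambda(b)=O_p(1)$.

Suppose that $\hat\Lambda(\tau)>\hat\Lambda(b)$, and let $\mathcal I$ be the nonempty set of subjects with $\hat\Lambda(T_K)=\hat\Lambda(\tau)$. Apply Lemma 1 with $\psi(y)=1\{y=\hat\Lambda(\tau)\}$. Since $T_{K-1}<b$, only the last intervals of the subjects in $\mathcal I$ contribute. The lemma thus says that $\Delta_KN/\Delta_K\hat\Lambda$ has average $1$ over $\mathcal I$. For these subjects $\Delta_K\hat\Lambda\ge\hat\Lambda(\tau)-\hat\Lambda(b)$, so
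$$\hat\Lambda(\tau)-\hat\Lambda(b)\le\frac1{|\mathcal I|}\sum_{i\in\mathcal I}N_i(\tau).$$
If the subjects are listed by decreasing $T_K$, with ties broken by index, then $\mathcal I$ is an initial segment. This ordering is independent of the processes $N_i$. Therefore $\hat\Lambda(\tau)-\hat\Lambda(b)$ is stochastically bounded by $\sup_{r\ge1}r^{-1}\sum_{i\le r}N_i(\tau)$, which is finite by the strong law of large numbers. □

The next two lemmas do not involve the likelihood.

LEMMA 3. *Let $\xi$ and $T$ be real functions of $X$ with $P\xi^2<\infty$. For every $a>0$,*
$$E\sup_J\big\{|(P_n-P)\xi1_J(T)|-a(P_n+P)\xi^21_J(T)\big\}\le\frac4{na},\tag{5.3}$$
*where $J$ ranges over all open or closed half-lines, including $\varnothing$ and $\mathbb R$.*

PROOF. By dominated convergence, rational endpoints give the same supremum, so it is measurable. Jensen's inequality allows us to replace $P$ by the empirical measure $P_n'$ of an independent sample $X_1',\dots,X_n'$. Now exchange $X_i$ and $X_i'$ according to independent random signs $\varepsilon_i$. This changes neither the joint law nor $P_n+P_n'$. By the triangle inequality, the left-hand side of (5.3) is at most
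$$\frac2nE\sup_J\Big\{\Big|\sum_{i:T(X_i)\in J}\varepsilon_i\xi(X_i)\Big|-a\sum_{i:T(X_i)\in J}\xi(X_i)^2\Big\}.$$
Condition on the data. The expression in braces is a partial sum
$$S_r=\sum_{i\le r}\{\pm\varepsilon_i\xi(X_i)-a\xi(X_i)^2\},\qquad0\le r\le n,$$
with the subjects listed by increasing or by decreasing $T$. The two signs and two orders give four walks. For each of them, $e^{2aS_r}$ is a supermartingale, because $\cosh x\le e^{x^2/2}$. Ville's inequality gives $\Pr(\max_rS_r>x)\le e^{-2ax}$, so the nonnegative variable $\max_rS_r$ has mean at most $1/(2a)$. Adding the four bounds proves (5.3). □

LEMMA 4. *Let $\Lambda_n$ be any random element of $\mathcal F$ with $\Lambda_n(\tau)=O_p(1)$. Put*
$$g_n=\Lambda_n-\Lambda_0,\qquad\rho_n=n^{-1/3}\|g_n\|+n^{-2/3}.$$
*Let $\xi_1,\dots,\xi_{K_0}$ be functions of $X$ with finite fourth moments. Suppose that $u_n=g_n^2$, or that $u_n=\psi\circ\Lambda_n-\psi\circ\Lambda_0$ for a fixed locally Lipschitz function $\psi$ on $[0,\infty)$. Then*
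$$(P_n-P)\sum_j\xi_ju_n(T_j)=O_p(\rho_n).\tag{5.4}$$
*The same holds with $\Delta_ju_n$ in place of $u_n(T_j)$. Moreover, $\|g_n\|_n=O_p(\|g_n\|+n^{-1/3})$.*

PROOF. Consider first $u_n=\psi\circ\Lambda_n-\psi\circ\Lambda_0$ and a single index $j$. Put $(\xi,T)=(\xi_j,T_j)$ if $K\ge j$, and $(\xi,T)=(0,\tau)$ otherwise. For $y\ge0$, let $Z^+(y)$ and $Z^-(y)$ be the suprema in (5.3) with $a=n^{-1/3}$ and with $\xi$ replaced by $\xi1\{\Lambda_0(T)\le y\}$ and $\xi1\{\Lambda_0(T)>y\}$, respectively. These variables are nonnegative, do not involve $\Lambda_n$, and have means at most $4n^{-2/3}$. Define
$$I_y^+=1\{\Lambda_0(T)\le y<\Lambda_n(T)\},\qquad I_y^-=1\{\Lambda_n(T)\le y<\Lambda_0(T)\}.$$
The set $\{t:\Lambda_n(t)>y\}$ and its complement are half-lines intersected with $[0,\tau]$. Hence
$$|(P_n-P)\xi I_y^\pm|\le n^{-1/3}(P_n+P)\xi^2I_y^\pm+Z^\pm(y).\tag{5.5}$$
Fix $B\ge M$. On the event $\Lambda_n(\tau)\le B$,
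$$u_n(T)=\int_0^B\psi'(y)(I_y^+-I_y^-)\,dy,\qquad|g_n(T)|=\int_0^B(I_y^++I_y^-)\,dy.$$
Let $C_B$ be the Lipschitz constant of $\psi$ on $[0,B]$. Integrating (5.5) over $y$ yields
$$|(P_n-P)\xi u_n(T)|\le C_B\Big\{n^{-1/3}(P_n+P)\xi^2|g_n(T)|+\int_0^B(Z^++Z^-)\,dy\Big\}.$$
The integral has mean at most $8Bn^{-2/3}$. By the Cauchy–Schwarz inequality,
$$(P_n+P)\xi^2|g_n(T)|\le\{(P_n+P)\xi^4\}^{1/2}D_n=O_p(D_n),\qquad D_n^2=\|g_n\|_n^2+\|g_n\|^2.$$
The event $\Lambda_n(\tau)\le B$ has probability arbitrarily close to one for large $B$. Summing over $j$, we obtain (5.4) with $n^{-1/3}D_n+n^{-2/3}$ in place of $\rho_n$.

The same bound holds for $u_n=g_n^2=(\Lambda_n^2-\Lambda_0^2)-2\Lambda_0(\Lambda_n-\Lambda_0)$, since the factor $\Lambda_0(T_j)$ can be absorbed into $\xi_j$. Taking $\xi_j=1$ in this case gives
$$D_n^2=2\|g_n\|^2+O_p(n^{-1/3}D_n+n^{-2/3}).$$
Thus $D_n=O_p(\|g_n\|+n^{-1/3})$, which proves (5.4) and the last assertion. The version with increments follows by summation by parts. □

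Lemma 2 shows that Lemma 4 applies to $\Lambda_n=\hat\Lambda$. The $R_j$ may serve as coefficients, since $R_j\le N(\tau)/L_0$.

LEMMA 5. *Both $\|g\|$ and $\|g\|_n$ are $O_p(n^{-1/3})$. With probability tending to one, $\min_j\Delta_j\hat\Lambda\ge L_0/4$ holds for $P$-almost every $X$ and for every subject in the sample.*

PROOF. Let $\rho_n=n^{-1/3}\|g\|+n^{-2/3}$. We use the first part of Lemma 1, identity (5.2) and the bound $\Delta_j\hat\Lambda\le\hat\Lambda(\tau)$, followed by $Ps(g)=0$ and Lemma 4:
$$Q_n:=P_n\sum_jR_j(\Delta_jg)^2\le\hat\Lambda(\tau)\,P_ns(g)=O_p(\rho_n).$$
For a lower bound, use $(x-y)^2\ge x^2/2-y^2$, then Lemma 4 and the fact that $R_j$ has conditional mean $1$:
$$\begin{aligned}Q_n&\ge P_n\sum_j4^{-j}R_j\{\tfrac12g(T_j)^2-g(T_{j-1})^2\}\\&=P\sum_j4^{-j}\{\tfrac12g(T_j)^2-g(T_{j-1})^2\}+O_p(\rho_n).\end{aligned}$$
In the last sum $g(T_0)=0$, and each $g(T_j)^2$ with $j\ge1$ has total coefficient at least $4^{-j-1}\ge4^{-K_0-1}$. Therefore $\|g\|^2=O_p(n^{-1/3}\|g\|+n^{-2/3})$, which means that $\|g\|=O_p(n^{-1/3})$. Lemma 4 gives the same order for $\|g\|_n$.

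Next, choose $\delta\in(0,\tau-b)$ so that $\Lambda_0$ increases by at most $L_0/16$ on every subinterval of $[\tau_0,\tau]$ of length at most $\delta$. Suppose that $|g(t)|>L_0/8$ for some $t\in[\tau_0,b]$. By monotonicity of $\hat\Lambda$, we then have $|g|>L_0/16$ throughout $[t,t+\delta]$ or throughout $[t-\delta,t]\cap[\tau_0,\tau]$. Such an interval contains either $\tau_0$ or a cell of a fixed partition of mesh at most $\delta/2$. By Condition E, $\|g\|$ then exceeds a fixed positive constant.

Hence $\sup_{[\tau_0,b]}|g|\le L_0/8$ with probability tending to one. On that event, $T_{j-1}<b$, (5.1) and Condition C give
$$\Delta_j\hat\Lambda\ge\hat\Lambda(T_j\wedge b)-\hat\Lambda(T_{j-1})\ge L_0/2-2(L_0/8)=L_0/4.\qquad\square$$

We can now prove the theorem. By Lemmas 2 and 5, we may work on the event that $\hat\Lambda(\tau)\le B$ and $\min_j\Delta_j\hat\Lambda\ge L_0/4$. The constants $C$ below may depend on $B$. Every application of Lemma 4 now has error $O_p(n^{-2/3})$. Set
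$$q_j=\frac{\Delta_jh}{\Delta_j\Lambda_0},\qquad\ell(u)=\sum_jq_j\Delta_ju.$$
The $q_j$ are bounded, and for any function $v$,
$$\Big|\frac{\Delta_jv}{\Delta_j\hat\Lambda}-q_j\Big|=\frac{|\Delta_j(v-h)-q_j\Delta_jg|}{\Delta_j\hat\Lambda}\le C(|v-h|_X+|g|_X).\tag{5.6}$$

First take $v=W\hat\Lambda$, so that $v-h=Wg$. Since $f_{\hat\Lambda}=\sum_j(\Delta_jv/\Delta_j\hat\Lambda)\Delta_jg$, we get $|f_{\hat\Lambda}-\ell(g)|\le C|g|_X^2$. Therefore
$$Pf_{\hat\Lambda}=P\ell(g)+O_p(n^{-2/3}).\tag{5.7}$$

Next, extend $W\circ\Lambda_0^{-1}$ from $[\Lambda_0(\tau_0),\Lambda_0(\tau)]$ to a bounded Lipschitz function $w$ on $[0,\infty)$. Put $\psi(y)=yw(y)$ and take $v=\psi\circ\hat\Lambda$. At the visit times we have $h=\psi\circ\Lambda_0$ and $|v-h|\le C|g|$. Lemma 1, (5.2) and (5.6) give
$$\Big|P_ns(v)-P_n\sum_jR_jq_j\Delta_jg\Big|\le C\,P_n\{N(T_K)|g|_X^2\}.$$
Apply Lemma 4 to each of the three terms:
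$$\begin{aligned}P_ns(v)&=P_ns(h)+(P_n-P)s(v-h)=P_ns(h)+O_p(n^{-2/3}),\\P_n\sum_jR_jq_j\Delta_jg&=P\ell(g)+O_p(n^{-2/3}),\\P_n\{N(T_K)|g|_X^2\}&\le M\|g\|^2+O_p(n^{-2/3})=O_p(n^{-2/3}).\end{aligned}$$
Consequently,
$$P\ell(g)=P_ns(h)+O_p(n^{-2/3}).\tag{5.8}$$
Equations (5.7) and (5.8) prove (2.2), and the central limit theorem gives the asymptotic normality.

For the variance, let $W_n$ be any weight process bounded by a constant with $\|W_n-W\|_n=o_p(1)$. By (5.2),
$$|\Phi(W_n\hat\Lambda,N,\hat\Lambda)+s(h)|\le C\{1+N(T_K)\}(|W_n-W|_X+|g|_X).$$
The last factor is bounded. The Cauchy–Schwarz inequality therefore shows that the $P_n$-mean square of the left-hand side is at most
$$C\,[P_n\{1+N(T_K)\}^4]^{1/2}(\|W_n-W\|_n+\|g\|_n)=o_p(1).$$
Since $P_ns(h)^2\to\sigma_w^2$, the triangle inequality in $L_2(P_n)$ gives
$$P_n\Phi(W_n\hat\Lambda,N,\hat\Lambda)^2\longrightarrow\sigma_w^2\quad\text{in probability}.\tag{5.9}$$
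Taking $W_n=W$ completes the proof of Theorem 2.1. □

5.2. *Proof of Theorem 3.1.* (i) and (ii). Let $g_r=\hat\Lambda_{n_r}-\Lambda_0$. Lemmas 2 and 5 and equation (5.8), applied within group $r$, give
$$\hat\Lambda_{n_r}(\tau)=O_p(1),\qquad\|g_r\|=O_p(n^{-1/3}),\qquad P\ell(g_r)=P_{n_r}s(h)+O_p(n^{-2/3}).$$
Lemma 4 holds for any random monotone function with a stochastically bounded value at $\tau$, so it applies to $\hat\Lambda_{n_r}$ with the pooled measure $P_n$. It gives $\|g_r\|_n=O_p(n^{-1/3})$ and, together with (5.8),
$$P_n\ell(g-g_r)=(P_n-P_{n_r})s(h)+O_p(n^{-2/3}).$$
Let $W_n$ be any one of the weights. By (5.6) with $v=W_n\hat\Lambda$,
$$|\Phi(W_n\hat\Lambda,\hat\Lambda_{n_r},\hat\Lambda)-\ell(g-g_r)|\le C(|W_n-W|_X+|g|_X)(|g|_X+|g_r|_X).$$
By the Cauchy–Schwarz inequality and (3.1), the $P_n$-mean of the right-hand side is $o_p(n^{-1/2})$. Thus
$$\sqrt n\,P_n\Phi(W_n\hat\Lambda,\hat\Lambda_{n_r},\hat\Lambda)=\sqrt n\,(P_n-P_{n_r})s(h)+o_p(1).$$
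Put $\zeta_r=\sqrt{n_r}\,P_{n_r}s(h)$. These variables are independent and asymptotically normal with mean $0$ and variance $\sigma_w^2$. Since $P_n=\sum_r(n_r/n)P_{n_r}$, the last display yields
$$\mathbf U_n=\mathbf\Gamma_n\boldsymbol\zeta+o_p(1),\qquad\mathbf V_n=\mathbf H_n\boldsymbol\zeta+o_p(1),$$
which proves both parts.

(iii) This follows from (5.9).

(iv) Put $u=(W_n-W)^2$. If $W_n$ is independent of the sample, then $\|W_n-W\|_n^2$ has conditional mean $\|W_n-W\|^2$ given $W_n$, and Markov's inequality gives (3.1).

In the other case, $W=w\circ\Lambda_0$ has bounded variation, so the total variation $\operatorname{TV}(u)$ is $o_p(n^{1/6})$. Write $u-u(\tau_0)$ as the difference of its two nondecreasing Jordan components, and write each component as the integral of the indicators of its level sets. This gives
$$\Big|(P_n-P)\sum_ju(T_j)\Big|\le\{u(\tau_0)+\operatorname{TV}(u)\}\,\sup_J\Big|(P_n-P)\sum_j1_J(T_j)\Big|.$$
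The supremum is $O_p(n^{-1/2})$, by Lemma 3 with $a=n^{-1/2}$ applied to each $j$. Hence $\|W_n-W\|_n^2=\|W_n-W\|^2+o_p(n^{-1/3})$, and (3.1) follows from (3.2). □
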